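\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Twisted $GL_n$ Loop Group Orbits and All Rational Solutions of the Darboux--Egoroff System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van de Leur obtained rational solutions of the Darboux--Egoroff system, and from them solutions of the WDVV equations, from the twisted $GL_n$ loop group orbit of the vacuum. We determine all rational solutions, with no assumption on homogeneity, growth or poles. For $n\ge3$, every irreducible one is the dressing of a direct sum of blocks of size at most two by a monodromy-invariant point of the twisted Grassmannian, and we determine when two such dressings coincide. The solutions in the vacuum orbit are those with trivial monodromy. There are others for every $n\ge 3$. We also give the corresponding WDVV prepotentials.
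\end{abstract}

\section{Introduction}

By the work of Dubrovin \cite{Du1,Du2}, semisimple solutions of the WDVV equations are described by flat metrics $\sum_j h_j^2(u)\,du_j^2$, $u=(u_1,\dots,u_n)$, whose rotation coefficients $\gamma_{jk}=\partial_kh_j/h_k$ satisfy the Darboux--Egoroff system
\begin{equation}\label{DE}
\gamma_{jk}=\gamma_{kj},\qquad
\partial_l\gamma_{jk}=\gamma_{jl}\gamma_{lk}\quad(j,k,l\ \text{distinct}),\qquad
\sum_{l=1}^n\partial_l\gamma_{jk}=0 .
\end{equation}
Let $\Gamma=(\gamma_{jk})$, with zero diagonal. Write $E_{jk}$ for the matrix units, $E_k=E_{kk}$ and $E_I=\sum_{k\in I}E_k$. For symmetric $\Gamma$, the system (\ref{DE}) says that the operators
\begin{equation}\label{nabla}
\nabla_k=\nabla_k^\Gamma=\partial_k-zE_k-[\Gamma,E_k]
\end{equation}
commute. The column $h=(h_j)$ is flat for these operators at $z=0$.

If $\gamma_{jl}$ and $\gamma_{lk}$ are nonzero and $j\neq k$, then $\gamma_{jk}$ is nonzero by (\ref{DE}). Every solution is therefore a direct sum of \emph{irreducible} ones, for which all $\gamma_{jk}$ are nonzero, and each summand depends only on its own variables. A solution of size two is an arbitrary function $\gamma_{12}=f(u_1-u_2)$. So the problem of finding all rational solutions concerns irreducible solutions with $n\ge3$.

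Van de Leur and Martini \cite{LM} constructed homogeneous rational solutions from KP tau-functions. Van de Leur \cite{L} then showed that every point of the twisted loop group orbit $gr^{(2)}$ of the vacuum gives a rational solution and a WDVV prepotential. Feigin, van de Leur and Shadrin \cite{FLS} identified this action with that of Givental, which is transitive on formal semisimple solutions \cite{G}. Formal transitivity does not say which solutions are rational. Further explicit solutions were obtained by dressing in \cite{AL,TW,BS}. Degasperis and Lombardo \cite{DL} dressed a single wave of arbitrary profile for the three-wave equations, using loops with poles away from $z=0$. The closest classification known to us is Mazzocco's list of the rational solutions of Painlev\'e VI \cite{M}, an equation which contains the homogeneous case $n=3$ of (\ref{DE}).

In this paper we classify the rational solutions of (\ref{DE}) for all $n$, homogeneous or not. We call a \emph{seed} a block diagonal solution whose blocks are singletons and pairs $I=\{j<k\}$, with
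\begin{equation}\label{seed}
\gamma_{jk}=-\ii\,\frac{r_I'(x_I)}{r_I(x_I)},\qquad x_I=u_j-u_k,\qquad \ii=\sqrt{-1},
\end{equation}
for nonconstant rational functions $r_I$. Every point of $gr^{(2)}$ dresses a seed to a new solution, and the solutions of \cite{L} are the dressings of the zero seed. We show in Theorem \ref{main} that the irreducible rational solutions all come from points fixed by the monodromy of a seed, and we make this correspondence bijective. For $n\geq3$, the construction of \cite{L} turns out to give every irreducible rational solution without poles along the hyperplanes $u_j-u_k=\text{const}$. It misses other rational solutions for every $n\ge 3$, and for $n\ge4$ these depend on arbitrary polynomials.

The idea that single-valuedness constrains Stokes data through the braid group comes from \cite{Du2,DM,M}; see also \cite{B}. Those papers on Frobenius manifolds and Painlev\'e VI use a differential equation in the spectral parameter, which is not available without homogeneity. We use instead the Stokes multipliers at $u=\infty$, which are functions of $z$. The link between trivial monodromy data and rational solutions is familiar from \cite{DG,BeS}.

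\section{Lattices and the twisted loop group}

Put $X^*(z)=X(-z)^T$ and $\langle v,w\rangle=v^*w$. Then
\[
\partial_k\langle v,w\rangle=\langle\nabla_kv,w\rangle+\langle v,\nabla_kw\rangle .
\]
Let $\F$ be $K=\C(u_1,\dots,u_n)$, or the field of meromorphic functions on a domain spread over $\C^n$. A \emph{lattice} in a subspace $V\subset\F((z))^n$ is the $\F[[z]]$-span of a basis of $V$. Its dual is $L^\sharp=\{v\in V\mid\langle v,L\rangle\subset\F[[z]]\}$. It is \emph{stable} if $\nabla_kL\subset L$ for all $k$. We write $L_0=\F[[z]]^n$.

The Grassmannian $gr^{(2)}$ is the set of self-dual $\C[[z]]$-lattices in $\C((z))^n$. By \cite[Theorem 2.2]{L}, it is the orbit of $\C[[z]]^n$ under the twisted loop group $\{g\in GL_n(\C[z,z^{-1}])\mid g^*g=1\}$. We also need the group
\[
G_-(\F)=\{P=1+P_1z^{-1}+\dots\in \mathrm{Mat}_n(\F[z^{-1}])\mid P^*P=1\}.
\]
The next lemma is the usual dressing by Birkhoff factorization, together with the fact that the factorization always exists here. A superscript ``off'' denotes the off-diagonal part.

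\begin{lemma}\label{birk}
Let $\Gamma$ be a solution with entries in $\F$, and let $L\subset\F((z))^n$ be a stable self-dual lattice. There is a unique $P\in G_-(\F)$ with $L=PL_0$. Moreover $\Gamma'=\Gamma-P_1^{\rm off}$ is a solution, and $P^{-1}\nabla^\Gamma_kP=\nabla_k^{\Gamma'}$.
\end{lemma}

\begin{proof}
Let $\pi:L\to L_0$ discard the negative powers of $z$. Suppose that $v=v_mz^{-m}+v_{m+1}z^{-m-1}+\cdots$ lies in its kernel, with $m\ge1$ and $v_m\ne0$. The pairing $\langle v,\nabla_kv\rangle$ lies in $\F[[z]]$ and contains only negative powers of $z$, so it is zero. Its coefficient of $z^{1-2m}$ is $\pm v_m^TE_kv_m$. Thus every component of $v_m$ vanishes, a contradiction. So $\pi$ is injective.

By self-duality, the determinant of a basis of $L$ is a unit of $\F[[z]]$. Hence $L/z^NL_0$ and $L_0/z^NL_0$ have equal dimension for large $N$, and $\pi$ is bijective. The columns of $P$ must be the preimages of the standard basis vectors. Their Gram matrix $P^*P$ is regular at $z=0$ and equals $1+O(z^{-1})$, so it is $1$. They therefore span a self-dual sublattice of $L$, which must be $L$. The identity $P^*P=1$ also shows that $P_1$ is symmetric.

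Finally, $P^{-1}\nabla_kP-\partial_k$ preserves $L_0$, and it is a Laurent polynomial of the form $-zE_k-[\Gamma-P_1,E_k]+O(z^{-1})$. So its negative powers vanish.
\end{proof}

We call rational solutions $\Gamma,\Gamma'$ \emph{equivalent} if $P^{-1}\nabla^\Gamma_kP=\nabla_k^{\Gamma'}$ for some $P\in G_-(K)$ and all $k$.

Let $\Gamma$ be rational, let $X\subset\C^n$ be the complement of its poles, and fix $u^0\in X$. Let $\Phi(u,z)$ be the flat matrix on the universal cover $\widetilde X$ with $\Phi(u^0,z)=1$. It is entire in $z$ and satisfies $\Phi^*\Phi=1$. Continuation along a loop replaces $\Phi$ by $\Phi M(z)$, and the matrices $M(z)$ form the \emph{monodromy group} of $\Gamma$. Equivalent solutions have conjugate monodromy for each $z\neq0$.

For $W\in gr^{(2)}$, apply Lemma \ref{birk} to the lattice spanned by $\Phi W$ over the meromorphic functions on $\widetilde X$. We denote the resulting matrix by $P_W$ and the resulting solution by $\Gamma_W$. For $\Gamma=0$ and $u^0=0$ we have $\Phi=e^{zU}$ with $U=\mathrm{diag}(u)$, and $P_W^{-1}e^{zU}$ is the wave function of \cite{L}. Nonzero values of the higher odd times in \cite{L} only move $W$ inside $gr^{(2)}$. So the solutions constructed there are exactly the $0_W$.

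We next recall the formal resolvents. A matrix is called flat if it commutes with all $\nabla_k$.

\begin{lemma}\label{proj}
There are flat idempotents $C_j=E_j+\sum_{m\ge1}C_{j,m}z^{-m}$ with $C_jC_k=\delta_{jk}C_j$ and $\sum_jC_j=1$. The entries of $C_{j,m}$ are differential polynomials in the $\gamma_{kl}$ of weight $m$, where $\gamma_{kl}$ and $\partial_k$ have weight one. Every flat element of $\mathrm{Mat}_n(\F[[z^{-1}]])$ equals $\sum_j d_jC_j$ with $d_j\in\C[[z^{-1}]]$.
\end{lemma}

\begin{proof}
Choose $\xi\in\C^n$ with distinct entries, and put $\Xi=\mathrm{diag}(\xi)$ and $\nabla_\xi=\sum_k\xi_k\nabla_k$. The equation
\[
T^{-1}\nabla_\xi T=\partial_\xi-z\Xi-D
\]
has a recursive solution $T=1+\sum_{m\geq1} T_mz^{-m}$, $D=\sum_{m\ge0} D_mz^{-m}$, with $T_m$ off-diagonal of weight $m$ and $D_m$ diagonal. A Laurent series in $z^{-1}$ commuting with $\partial_\xi-z\Xi-D$ is diagonal, as one sees from the leading term of its off-diagonal part.

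Put $C_j=TE_jT^{-1}$. Then $Y=[\nabla_k,C_j]$ commutes with $\nabla_\xi$, hence with $C_j$. From $C_j^2=C_j$ we get $Y=C_jY+YC_j=2C_jY$, which forces $Y=0$. Any flat $Q$ has the form $\sum d_jC_j$, and $d_j=\operatorname{tr}QC_j$ is independent of $u$.
\end{proof}

Thus $C_I=\sum_{j\in I}C_j$ is the only flat idempotent with constant term $E_I$. It follows that $C_I^*=C_I$, and that an equivalence $P$ replaces $C_I$ by $P^{-1}C_IP$. Also, $C_I=E_I$ if and only if $\Gamma$ splits along $I$ and its complement.

Call $\Gamma$ \emph{tame} if $\gamma_{jk}=p_{jk}/q$ for polynomials $p_{jk},q$ with $q$ squarefree and $\deg p_{jk}<\deg q$. In this case $C_{j,m}$ is regular where $q\neq0$ and has degree at most $-m$. Here the degree of a rational function is that of its numerator minus that of its denominator. Seeds are tame.

\begin{lemma}\label{tame}
For $n\ge3$, every irreducible rational solution is tame.
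\end{lemma}

\begin{proof}
For distinct $j,k,l$, the system (\ref{DE}) gives
\[
\gamma_{jk}^2=(\partial_k\log\gamma_{jl})(\partial_j\log\gamma_{kl}).
\]
Let $q$ be the product of the distinct irreducible factors of all numerators and denominators. Then $(q\gamma_{jk})^2$ is a polynomial of degree at most $2\deg q-2$. So $q\gamma_{jk}$ is a polynomial of degree less than $\deg q$.
\end{proof}

\begin{lemma}\label{inj}
If $\Gamma$ is tame, then $W\mapsto\Gamma_W$ is injective.
\end{lemma}

\begin{proof}
If $\Gamma_W=\Gamma_{W'}$, then $Q=P_{W'}P_W^{-1}\in G_-(\F)$ is flat, so $Q=\sum d_jC_j$. The coefficient of $z^{-m}$ in $Q$ is the corresponding coefficient of $\mathrm{diag}(d_j)$ plus a rational matrix of negative degree. Since $Q$ is a polynomial in $z^{-1}$, so is each $d_j$. Now $\prod d_j=\det Q$ is a unit of $\F[z^{-1}]$, and $d_j(\infty)=1$. So all $d_j=1$, whence $P_W=P_{W'}$ and $W=W'$.
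\end{proof}

For a pair $\{j<k\}$ of a seed, write $r=r_I$ and $x=x_I$. The flat vectors of this block are given by
\begin{equation}\label{block}
y_j\pm\ii y_k=e^{z(u_j+u_k)/2}\,r^{\pm1}\varphi_\pm(x),\qquad
\varphi_\pm'=\frac z2\,r^{\mp2}\varphi_\mp .
\end{equation}
So at $z=0$ a seed has a basis of rational flat vectors. The Taylor coefficients in $z$ of its flat matrix are built from $u$, $r_I^{\pm1}$ and iterated integrals of the forms $r_I^{\pm2}dx_I$.

\begin{proposition}\label{rat}
Let $\Gamma^0$ be a seed and $W\in gr^{(2)}$. Then $\Gamma^0_W$ is rational if and only if $W$ is invariant under the monodromy group of $\Gamma^0$. In that case $P_W$ is rational. The solutions so obtained are exactly those equivalent to $\Gamma^0$.
\end{proposition}

\begin{proof}
Continuation along a loop takes $\Gamma^0_W$ to $\Gamma^0_{MW}$. If $\Gamma_W^0$ is rational, Lemma \ref{inj} gives $MW=W$.

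Conversely, let $W$ be invariant, and choose $N$ with $z^N\C[[z]]^n\subset W\subset z^{-N}\C[[z]]^n$. The algebraic flat bundle $z^{-N}\mathcal O_X[[z]]^n/z^N\mathcal O_X[[z]]^n$ is an iterated extension of trivial flat bundles. By Deligne \cite[II.4.6, II.5.9]{De}, extensions of regular connections are regular, and regular connections on $X$ form a category equivalent to that of local systems. The invariant subspace $W/z^N\C[[z]]^n$ therefore defines an algebraic flat subbundle. So the lattice spanned by $\Phi W$ is defined over $K$, and $P_W\in G_-(K)$ by the uniqueness in Lemma \ref{birk}.

Finally, let $P\in G_-(K)$ take $\Gamma^0$ to $\Gamma$. Then $Y=\Phi^{-1}P$ satisfies $Y^*Y=1$ and $\partial_kY=-Y(zE_k+[\Gamma,E_k])$. The coefficient in this equation is regular at $z=0$. So $W=Y(u,z)\C[[z]]^n$ is independent of the generic point $u\in\widetilde X$. It belongs to $gr^{(2)}$, and $\Gamma=\Gamma^0_W$.
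\end{proof}

\section{The Stokes multipliers at infinity}

In this section $\Gamma$ is tame. Let $q^{\rm top}$ be the top homogeneous part of $q$, and let $\Gamma_1$ be the part of degree $-1$ in the expansion of $\Gamma$ at infinity. Put
\[
Z=\{b\in\C^n\mid q^{\rm top}(b)\ne0,\ b_j\ne b_k\ \text{for }j\neq k\}.
\]
For $b\in Z$ and $z\ne0$, the restriction of (\ref{nabla}) to the line $u=sb/z$ is
\begin{equation}\label{ode}
\frac{d\Phi}{ds}=\left(B+z^{-1}[\Gamma(sb/z),B]\right)\Phi,\qquad B=\mathrm{diag}(b).
\end{equation}
The second term is $[\Gamma_1(b),B]s^{-1}+O(s^{-2})$ and has zero diagonal. Hence there is a unique formal solution $\widehat Fe^{sB}$ with $\widehat F=1+F_1s^{-1}+\cdots$, and $F_1^{\rm off}=\Gamma_1(b)$.

We use the following classical theorem; see \cite{S,BJL} and \cite[Section 2]{B}. Call $\theta\in\mathbb R$ admissible if the numbers $\im(e^{\ii\theta}b_j)$ are distinct. For admissible $\theta$, there is a unique solution $\Phi_{b,\theta}=Fe^{sB}$ with $F\sim\widehat F$ as $s\to\infty$ in the half-plane $|\arg s-\theta|\le\pi/2$. It is holomorphic in $(b,z)$, and the expansion is locally uniform in these parameters. It does not change when $\theta$ moves through admissible values. By uniqueness, $\Phi_{b,\theta}(e^{\ii\theta}s)=\Phi_{e^{\ii\theta}b,0}(s)$.

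These solutions are also flat in $b$. Indeed, pull (\ref{nabla}) back to the variables $(s,b)$. The covariant derivative of $\Phi_{b,\theta}$ with respect to $b_k$ is
\[
\Big(\frac{\partial F}{\partial b_k}-s[E_k,F]-\frac sz[\Gamma,E_k]F\Big)e^{sB}=O(s^{-1})\,e^{sB},
\]
because $F_1^{\rm off}=\Gamma_1(b)$. It solves (\ref{ode}), so it equals $\Phi_{b,\theta}S$, where $e^{sB}Se^{-sB}\to0$ in the half-plane. Each $e^{s(b_j-b_k)}$ with $j\ne k$ is unbounded there, so $S=0$.

For fixed $z$, the solutions of (\ref{ode}) for large $s>0$ form a local system on $Z$. The $n!$ \emph{chambers} are the regions in which the $\im b_j$ are distinct and in a given order. On each chamber, $\Phi_{b,0}$ is a flat frame of this local system. A \emph{half-wall of type $(j,k)$} is a region where
\[
\im b_j=\im b_k,\qquad \re b_j>\re b_k,
\]
and the $n-1$ levels of the imaginary parts are distinct and in a given order.

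\begin{lemma}\label{stokes}
There are holomorphic functions $c_{kj}(z)$ on $\C^\times$, $j\neq k$, with the following property. On crossing any half-wall of type $(j,k)$ in the direction of increasing $\im(b_j-b_k)$, the frame is multiplied on the right by $1+c_{kj}E_{kj}$. They satisfy
\begin{equation}\label{cc}
c_{lk}(z)\,c_{kj}(z)=0\quad(j,k,l\ \text{distinct}),\qquad c_{kj}(z)=-c_{jk}(-z).
\end{equation}
\end{lemma}

\begin{proof}
Let $b\in Z$ lie on such a half-wall $H$. The two adjacent frames continue to $\Phi_{b,\pm\epsilon}$, for small $\epsilon>0$. Write $\Phi_{b,\epsilon}=\Phi_{b,-\epsilon}S$. Then $e^{sB}Se^{-sB}\to1$ for $|\arg s|\le\pi/2-\epsilon$. All the exponentials $e^{s(b_l-b_m)}$, $l\ne m$, are unbounded in this sector except $e^{s(b_k-b_j)}$. So $S=1+cE_{kj}$. The number $c$ is holomorphic in $z$, and by flatness it is locally constant on $H\cap Z$.

The set $H\cap Z$ is connected. Indeed, it is the product of $\mathbb R_{>0}$ with its slice $b_j-b_k=1$. This slice is a convex open subset of a complex hyperplane with a proper analytic subset removed. Thus $c$ depends only on $H$ and $z$.

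To compare different half-walls we use points with further coincidences among the $\im b_j$, and with a prescribed order of the $\re b_j$. Such points exist in $Z$, since they fill a nonempty open subset of a real subspace containing $\mathbb R^n$, and such a subset is Zariski dense. Near such a point the local system is trivial.

First take a point where $\im b_j=\im b_k$ and $\im b_l=\im b_m$, with four distinct indices, $\re b_j>\re b_k$ and $\re b_l>\re b_m$. The two ways of reaching the opposite chamber give
\[
(1+\alpha E_{kj})(1+\delta E_{ml})=(1+\delta'E_{ml})(1+\alpha'E_{kj}),
\]
so $\alpha=\alpha'$. Thus $c$ is unchanged when two neighbouring levels not involving $j,k$ are interchanged.

Next take a point where $\im b_j=\im b_k=\im b_l$ and $\re b_j>\re b_k>\re b_l$. There are two ways from the chamber $\im b_j<\im b_k<\im b_l$ to the opposite one. They give
\[
(1+\alpha E_{kj})(1+\beta E_{lj})(1+\delta E_{lk})
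=(1+\delta'E_{lk})(1+\beta'E_{lj})(1+\alpha'E_{kj}).
\]
Hence
\[
\alpha=\alpha',\qquad \delta=\delta',\qquad \beta=\beta'+\delta\alpha .
\]
The equality $\alpha=\alpha'$ says that $c$ is unchanged when a neighbouring level passes the level of $j,k$. These two kinds of move connect all half-walls of type $(j,k)$. So $c=c_{kj}(z)$ depends only on the type. In particular $\beta=\beta'=c_{lj}$, and therefore $c_{lk}c_{kj}=\delta\alpha=0$.

Since $\Gamma$ is symmetric, the frame for $(b,z)$ is the inverse transpose of the frame for $(-b,-z)$. The map $b\mapsto-b$ exchanges the types $(j,k)$ and $(k,j)$ and respects the crossing directions. This gives the second relation in (\ref{cc}).
\end{proof}

By (\ref{cc}), the condition $c_{jk}\not\equiv0$ is symmetric in $j,k$, and the pairs $\{j,k\}$ satisfying it are disjoint. These pairs and the remaining singletons form the \emph{Stokes partition} of $\{1,\dots,n\}$.

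\begin{proposition}\label{poly}
For every block $I$ of the Stokes partition, $C_I$ is a polynomial in $z^{-1}$. If $\Gamma$ has trivial monodromy, all blocks are singletons.
\end{proposition}

\begin{proof}
Let $a\in Z$ be such that no two of the differences $a_j-a_k$, $j<k$, have a real ratio. This is an open condition. Take $b=za$, so that the line $u=sa$ does not depend on $z$, and put $A=\mathrm{diag}(a)$.

As $\theta$ makes a full turn, $\Phi_{b,\theta}$ is multiplied once by each factor $1+c_{kj}E_{kj}$. The product of these factors represents the monodromy around $s=\infty$, up to inversion. Its block for a pair $\{j,k\}$ is the product of $1+c_{kj}E_{kj}$ and $1+c_{jk}E_{jk}$ in some order, which is $1$ only if $c_{kj}=c_{jk}=0$. This proves the second statement.

All the factors commute with $E_I$. Hence
\[
Y=\Phi_{b,\theta}E_I\Phi_{b,\theta}^{-1}=FE_IF^{-1}
\]
is independent of $\theta$. It is single-valued and holomorphic at $s=\infty$, with Taylor series $\widehat FE_I\widehat F^{-1}$. By the differential equation, it extends holomorphically to $|s|>R$, $z\in\C^\times$, where $R$ bounds the poles of $\Gamma(sa)$ and does not depend on $z$.

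The coefficients $F_m$ of $\widehat F$ are determined by
\[
\frac{d\widehat F}{ds}=z[A,\widehat F]+[\Gamma(sa),A]\widehat F .
\]
Here $F_m^{\rm off}$ is $z^{-1}$ times a linear expression in the earlier coefficients, and the diagonal of $F_m$ is linear in $F_1^{\rm off},\dots,F_m^{\rm off}$. So for $m\geq 1$, $F_m$ is a polynomial in $z^{-1}$ without constant term. The Laurent series of $Y$ in $z$ therefore has no positive powers, and its constant term is $E_I$.

Letting $a$ vary, we see that $Y$ is a flat idempotent, holomorphic on $\mathcal U\times\C^\times$ for some open set $\mathcal U\subset\C^n$. By Lemma \ref{proj}, its Laurent series is $C_I=\sum_m C_{I,m}z^{-m}$.

Choose $v\in\mathcal U$ outside the poles of $\Gamma$ and outside the zero sets of the countably many nonzero $C_{I,m}$. Choose it, and a line $u=v+sa'$, so that $q$ has $\deg q$ simple roots on the line. The matrix $Y$ continues along any path in the line that avoids these roots, and it remains holomorphic in $z\in\C^\times$. Its Laurent coefficients in $z$ remain the rational functions $C_{I,m}$, so $Y$ is single-valued.

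Near a root $s_0$, and for $|z|=1$, the connection matrix along the line has norm at most $\kappa/|s-s_0|$ for some constant $\kappa$. Gronwall's inequality gives $Y=O(|s-s_0|^{-2\kappa})$, uniformly for $|z|=1$. By Cauchy's formula, every $C_{I,m}$ has poles of order at most $2\kappa$ on the line. But $C_{I,m}=O(s^{-m})$ at infinity. So for $m>2\kappa\deg q$ it vanishes on the line, in particular at $v$, and hence identically.
\end{proof}

\section{Reduction to a seed}

We now use the polynomial idempotents to split the connection. The remaining difficulty is at $z=0$, where they have poles and we have to find a self-dual lattice in each summand.

\begin{proposition}\label{split}
Let $\Gamma$ be an irreducible rational solution. Suppose that $\{1,\dots,n\}$ is partitioned into at least two blocks $I$, each of size at most two, and that each $C_I$ is a polynomial in $z^{-1}$. Then $\Gamma$ is equivalent to a seed whose pairs are among these blocks.
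\end{proposition}

\begin{proof}
We work over $K$. The spaces $V_I=C_IK((z))^n$ are stable, mutually orthogonal and of dimension $|I|$, and their sum is $K((z))^n$.

Consider a finite-dimensional $K$-space with commuting covariant derivatives $\nabla_k$. Call it \emph{$I$-unipotent} if, for the operators $\nabla_k$ with $k\notin I$, it has an invariant filtration whose quotients have bases killed by these operators. This property passes to invariant subspaces and to quotients.

\smallskip
\emph{Step 1. If $\Lambda$ is a stable lattice in $V_I$, then $\Lambda/z\Lambda$ is $I$-unipotent.}

Let $H=V_I\cap K[z^{-1}]^n$, and let $v=v_0+v_1z^{-1}+\cdots\in H$. Then $v_0=E_Iv_0$. For $k\notin I$ we have $E_kv_0=0$, so $\nabla_kv\in H$. Its constant term is fixed by $E_I$ and therefore equals
\[
E_I\big(\partial_kv_0-E_kv_1-[\Gamma,E_k]v_0\big)=\partial_kv_0 .
\]
The space $H_m=H\cap z^{-m}\Lambda$ is finite-dimensional and invariant under these $\nabla_k$. Filtering it by the order of vanishing at $z=\infty$ shows that it is $I$-unipotent. Vectors with Laurent polynomial entries are $z$-adically dense in $V_I$. So for large $m$ the space $H_m$ maps onto $z^{-m}\Lambda/z^{1-m}\Lambda\cong\Lambda/z\Lambda$.

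\smallskip
\emph{Step 2. Let $N$ be simple for the action of all the $\nabla_k$, and both $I$-unipotent and $J$-unipotent, with $I\cap J=\emptyset$. Then $N$ is one-dimensional and spanned by a flat vector.}

The vectors killed by all $\nabla_k$, $k\notin I$, form a nonzero set that is invariant under every $\nabla_j$. By simplicity this set contains a $K$-basis of $N$. In this basis $\nabla_k=\partial_k$ for $k\notin I$. For $j\in I$ we have $\nabla_j=\partial_j-A_j$, and commutativity shows that $A_j$ depends only on the variables indexed by $I$. Since $N$ is $J$-unipotent, the equations $\partial_jw=A_jw$, $j\in I$, have a nonzero rational solution. Give the variables $u_k$, $k\notin I$, generic constant values in $w$. The result is a nonzero vector killed by all $\nabla_k$, and it spans $N$.

\smallskip
\emph{Step 3. Each $V_I$ contains a stable self-dual lattice.}

The stable lattice $L_I=L_0\cap V_I$ has dual $L_I^\sharp=C_IL_0\supset L_I$. Let $I'$ be the complement of $I$, and define $L_{I'}$ in the same way. The two projections give isomorphisms
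\[
L_I^\sharp/L_I\;\cong\;L_0/(L_I\oplus L_{I'})\;\cong\;L_{I'}^\sharp/L_{I'},
\]
compatible with $z$ and all $\nabla_k$. So a composition factor of $L_I^\sharp/L_I$ occurs both in $L_I/zL_I$ and in $L_J/zL_J$ for some block $J\ne I$. By Steps 1 and 2, it is one-dimensional and spanned by a flat vector.

Choose a maximal stable lattice $\Lambda_I\supset L_I$ with $\Lambda_I\subset\Lambda_I^\sharp$. Then $\Lambda_I^\sharp\subset L_I^\sharp$. If $\Lambda_I^\sharp\ne\Lambda_I$, a simple submodule of the quotient is spanned by the class of a single vector $v$ with $zv\in\Lambda_I$. Then $\langle v,v\rangle\in z^{-1}K[[z]]$. But $\langle v,v\rangle$ is even in $z$, so it lies in $K[[z]]$. The stable lattice $\Lambda_I+K[[z]]v$ is thus contained in its dual, contrary to maximality. So $\Lambda_I$ is self-dual.

\smallskip
\emph{Step 4. The seed.}

Apply Lemma \ref{birk} to $\bigoplus_I\Lambda_I$. We obtain $P\in G_-(K)$ and an equivalent solution $\Gamma^0$. Its idempotents $P^{-1}C_IP$ are polynomials in $z^{-1}$ that preserve $L_0$, so they equal $E_I$. Hence $\Gamma^0$ is block diagonal.

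For a pair $I=\{j<k\}$ we have $\gamma^0_{jk}=f(x_I)$ with $f$ rational. The module $\Lambda_I/z\Lambda_I$ is this block at $z=0$, so it is the sum of the two connections $dy=\pm\ii fy\,dx_I$. Since $\Gamma$ is irreducible, $C_I\ne E_I$, and therefore $L_I^\sharp\ne L_I$. The composition factors of $L_I^\sharp/L_I$ occur in $\Lambda_I/z\Lambda_I$. So one of the two connections has a nonzero rational solution $y$. Taking $r_I=y^{\pm1}$ gives (\ref{seed}). If $r_I$ is constant, we regard $I$ as two singletons.
\end{proof}

\section{Rational solutions of the Darboux--Egoroff system}

Call a seed \emph{reduced} if each of its $2\times2$ blocks has nontrivial monodromy. The zero seed is reduced. Call $W\in gr^{(2)}$ \emph{indecomposable} for a seed if there is no nonempty proper union $S$ of its blocks with $E_SW\subset W$. We can now state the main result.

\begin{theorem}\label{main}
Two reduced seeds are equivalent if and only if they have the same pairs and their corresponding $2\times2$ blocks are equivalent. Let $n\ge3$, and choose one reduced seed $\Gamma^0$, with a base point, in each equivalence class. Then
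\[
(\Gamma^0,W)\longmapsto\Gamma^0_W
\]
is a bijection from the pairs in which $W\in gr^{(2)}$ is indecomposable and invariant under the monodromy group of $\Gamma^0$, onto the set of all irreducible rational solutions of (\ref{DE}).
\end{theorem}

\begin{proof}
Consider first a single $2\times2$ block of a seed. If its monodromy is trivial, its two idempotents $C_j$ are polynomial, by Proposition \ref{poly}. If they are polynomial, the block is equivalent to zero, by Proposition \ref{split}. If it is equivalent to zero, its monodromy is trivial. So these three conditions coincide.

It follows that every seed is equivalent to a reduced one. It also follows that, for a reduced seed, $C_S$ is polynomial exactly when $S$ is a union of blocks, and then $C_S=E_S$. Equivalences preserve the polynomiality of $C_S$. So equivalent reduced seeds have the same blocks, and an equivalence $P$ between them commutes with each $E_I$. Its block for $I$ is killed by $\partial_l$ for $l\notin I$, and is thus an equivalence of the corresponding blocks. The converse is clear. This proves the first statement.

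Let $\Gamma^0$ be reduced and $W$ invariant. By Proposition \ref{rat}, $\Gamma^0_W$ is rational and equivalent to $\Gamma^0$. It splits along $S$ if and only if its idempotent $C_S$ equals $E_S$. This requires $S$ to be a union of blocks, and then the idempotent is $P_W^{-1}E_SP_W$. The latter equals $E_S$ if and only if it preserves $L_0$, that is, if and only if $E_S$ preserves $P_WL_0$. As $E_S$ commutes with the flat matrix of $\Gamma^0$, this means $E_SW\subset W$. So $\Gamma^0_W$ is irreducible exactly when $W$ is indecomposable.

The map is injective, because $\Gamma^0_W$ determines the class of $\Gamma^0$, and then $W$ by Lemma \ref{inj}.

Finally, let $\Gamma$ be irreducible and rational. It is tame by Lemma \ref{tame}, and its Stokes partition has at least two blocks because $n\ge3$. By Propositions \ref{poly} and \ref{split}, it is equivalent to a seed, hence to one of the chosen reduced seeds. Proposition \ref{rat} gives an invariant $W$ with $\Gamma=\Gamma^0_W$, and $W$ is indecomposable by the above.
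\end{proof}

Invariance is a finite algebraic condition. If $z^N\C[[z]]^n\subset W\subset z^{-N}\C[[z]]^n$, it involves only the monodromy of (\ref{block}) modulo $z^{2N}$, with one generator for each zero or pole of an $r_I$.

\begin{corollary}\label{cor}
Let $\Gamma$ be an irreducible rational solution with $n\ge3$. It is one of the solutions $0_W$ of \cite{L} if and only if its monodromy is trivial. This is the case whenever $\Gamma$ has no pole along a hyperplane $u_j-u_k=\mathrm{const}$.
\end{corollary}

\begin{proof}
The monodromy of $\Gamma$ is trivial if and only if that of its reduced seed is trivial, that is, if and only if this seed is zero. In general, for $z\neq0$, a flat matrix for $\Gamma$ is $P_W^{-1}$ times the flat matrix of the seed. So the local monodromy is trivial around every polar component of $\Gamma$ that is not a hyperplane $x_I=\mathrm{const}$. Small loops around the polar components normally generate the fundamental group of their complement, which gives the last statement.
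\end{proof}

We next ask which functions $r_I$ occur. We need a classical transformation, which appears in this setting in \cite{BS}. Let $\psi$ be a rational vector that is flat for $\Gamma^0$ at $z=0$. Suppose that $\psi^T\psi=0$, and that $d\Omega=\sum_j\psi_j^2du_j$ for a nonzero rational function $\Omega$. Then $N=\psi\psi^T/\Omega$ satisfies
\[
N^2=0,\qquad\partial_kN=[[\Gamma^0,E_k],N]-NE_kN .
\]
These identities say that $P=1+Nz^{-1}$ is an equivalence from $\Gamma^0$ to the solution
\begin{equation}\label{darb}
\gamma_{jk}=\gamma^0_{jk}-\frac{\psi_j\psi_k}{\Omega}.
\end{equation}
If $n\geq3$ and all $\psi_j\neq0$, this solution is irreducible.

\begin{proposition}\label{occur}
Let $n\ge3$. If a seed is equivalent to an irreducible solution, then for each of its pairs $I$ at least one of $r_I^{2}$, $r_I^{-2}$ has a rational primitive. The converse holds for every seed that does not have exactly one singleton.
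\end{proposition}

\begin{proof}
Let $\Gamma^0_W$ be rational and irreducible. If $E_IW\subset E_I\C[[z]]^n$, self-duality gives $E_I\C[[z]]^n\subset W$, and $\Gamma^0_W$ splits. So some $w\in W$ has $E_Iw=az^{-m}+O(z^{1-m})$ with $a\ne0$ and $m\ge1$.

Take a loop in which only one variable indexed by $I$ moves. Its monodromy $M=1+zM_1+\cdots$ is the identity on the other blocks. Since $\langle w,(M-1)w\rangle\in\C[[z]]$, we get $a^TM_1a=0$. Put $\psi=\Phi(u,0)a$, and write $\psi_j\pm\ii\psi_k=a_\pm r_I^{\pm1}$ for $I=\{j<k\}$. The term of order $z$ in the equation for $\Phi$ gives
\[
a^TM_1a=\oint\big(\psi_j^2du_j+\psi_k^2du_k\big)=\frac14\oint\big(a_+^2r_I^2+a_-^2r_I^{-2}\big)dx_I .
\]
The functions $r_I^2$ and $r_I^{-2}$ have no common pole, and $(a_+,a_-)\neq0$. So one of them has no residues.

For the converse, take $(\psi_j,\psi_k)=(r_I,-\ii r_I)$ if $r_I^2$ has a rational primitive, and $(r_I^{-1},\ii r_I^{-1})$ otherwise. On the singletons take nonzero constants whose squares sum to zero. Then apply (\ref{darb}).
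\end{proof}

For example, let $n\ge4$, let $r$ be any nonconstant polynomial in $x=u_1-u_2$, and let $a_3,\dots,a_n$ be nonzero constants with $\sum a_l^2=0$. With $\Omega=\int r^2dx+\sum_{l\ge3}a_l^2u_l$, and for distinct $l,m\ge3$, we obtain
\[
\gamma_{12}=-\ii\frac{r'}r+\ii\frac{r^2}\Omega,\qquad
\gamma_{1l}=-\frac{a_lr}\Omega,\qquad
\gamma_{2l}=\ii\frac{a_lr}\Omega,\qquad
\gamma_{lm}=-\frac{a_la_m}\Omega .
\]
If $r^{-2}$ has a nonzero residue, as it does for $r=x^2-1$, then (\ref{block}) has nontrivial monodromy. By Corollary \ref{cor}, this solution is then not among those of \cite{L}.

For $n=3$, take $r=(x^3-1)^2/x$ with $x=u_1-u_2$. Then $r^2$ is a Laurent polynomial without residue, and $r^{-2}=\rho'$ with $\rho=-\frac19(x^3-1)^{-3}$. So (\ref{darb}) applies with
\[
\psi=\big(r+r^{-1},\,-\ii(r-r^{-1}),\,2\ii\big)^T,\qquad
\Omega=\int r^2dx+\rho+2(u_1+u_2-2u_3).
\]
To see that the monodromy is nontrivial, solve (\ref{block}) in powers of $z$, starting with $\varphi_-=1+O(z^2)$ and $\varphi_+=\frac z2\rho+O(z^3)$. The function $r^2\rho=-(x^3-1)/(9x^2)$ has a rational primitive $\sigma$. The coefficient of $z^3$ in $\varphi_+$ is then
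\[
\frac18\int\rho'\sigma\,dx=\frac18\Big(\rho\sigma-\int\frac{dx}{81x^2(x^3-1)^2}\Big).
\]
The last integrand has residue $-4/729$ at $x=1$. Thus for every $n\ge3$ there are irreducible rational solutions outside the vacuum orbit.

\section{The WDVV prepotential}

The formula for the prepotential in \cite{AKV,L} applies to all the solutions found above. Let $\Phi^0$ be the flat matrix of the seed. Write $W=g\,\C[[z]]^n$ with $g$ in the twisted loop group, and put
\[
\Psi=P_W^{*}\,\Phi^0g=\sum_{m\ge0}\Psi_mz^m,\qquad \Psi_0=(\psi_{k\alpha}).
\]
This series is flat for $\Gamma^0_W$ and satisfies $\Psi^*\Psi=1$. Choose $c\in\C^n$ such that no component of $h=\Psi_0c$ vanishes identically, and define the row vectors $\theta^{(m)}=h^T\Psi_m$.

\begin{theorem}
Let $n\ge3$. Up to affine changes of the flat coordinates and quadratic terms in $F$, the semisimple solutions of the WDVV equations with flat unit whose rotation coefficients are rational and irreducible are exactly
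\begin{equation}\label{F}
t^\alpha=\theta^{(1)}_\alpha,\qquad
F=\frac12\sum_{\alpha=1}^n\big(t^\alpha\theta_\alpha^{(2)}-c_\alpha\theta^{(3)}_\alpha\big),
\end{equation}
with $(\Gamma^0,W)$ as in Theorem \ref{main} and $c$ as above. In particular, $t^\alpha$ and $F$ are polynomials over $\C(u)$ in iterated integrals of the forms $r_I^{\pm2}dx_I$.
\end{theorem}

\begin{proof}
The series $\theta(z)=h^T\Psi$ satisfies $\partial_k\theta=z\,h^TE_k\Psi$ and $\theta^{(0)}=c^T$. Hence $\partial_kt^\alpha=h_k\psi_{k\alpha}$. So the $t^\alpha$ are orthonormal flat coordinates for $\sum h_k^2du_k^2$, and $\partial u_k/\partial t^\alpha=\psi_{k\alpha}/h_k$.

We have $\partial_k\theta(z)\,\theta(-z)^T=zh_k^2$. The coefficient of $z^3$ in this identity gives $dF=\sum_\alpha\theta^{(2)}_\alpha dt^\alpha$. With $S=\Psi_0^T\Psi_1$, we find $d\theta^{(2)}=dt\,S$ and $\partial_kS=\Psi_0^TE_k\Psi_0$. Therefore
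\[
\frac{\partial^3F}{\partial t^\alpha\partial t^\beta\partial t^\gamma}
=\sum_{k=1}^n\frac{\psi_{k\alpha}\psi_{k\beta}\psi_{k\gamma}}{h_k}.
\]
These are the structure constants of the algebra with idempotents $\partial_k$. Its unit $\sum_k\partial_k=\sum_\alpha c_\alpha\,\partial/\partial t^\alpha$ is flat. So $F$ solves the WDVV equations.

Conversely, a semisimple solution is determined, up to the stated changes, by its metric in canonical coordinates \cite{Du1,Du2}. By Theorem \ref{main}, its rotation coefficients form some $\Gamma^0_W$. Its column $h$ is flat at $z=0$, so it equals $\Psi_0c$ for a constant $c$. The last assertion follows from (\ref{block}) and the rationality of $P_W$.
\end{proof}

\end{document}
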